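\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=24mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Heat kernel asymptotics for convolution type operators\\ in arbitrary media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the large time behaviour of non-local heat kernels in a heterogeneous medium. The model for such results is the equation
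\[
\partial_tu-L_Bu=0,\qquad L_B=\dv(B(x)\nabla),
\]
where $B$ belongs to the class $\cM(\lambda)$ of measurable symmetric matrix fields on $\R^d$ with $\lambda^{-1}\le B\le\lambda$. By the theorem of Aronson \cite{Ar}, its heat kernel satisfies
\begin{equation}\label{aronson}
C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le p_B(x,y,t)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}.
\end{equation}
Analogous estimates on graphs are due to Davies \cite{Da} and Delmotte \cite{De}.

The simplest non-local counterpart of $L_B$ is the convolution operator $f\mapsto a*f-f$, where $a$ is a symmetric probability density with light tails. Grigor'yan, Kondratiev, Piatnitski and Zhizhina \cite{GKPZ} described its heat kernel in the four regions
\[
\text{(i) } |x-y|=O(t^{1/2}),\quad \text{(ii) } t^{1/2}\ll|x-y|\ll t,\quad
\text{(iii) } |x-y|\sim t,\quad \text{(iv) } |x-y|\gg t .
\]
They found that it is asymptotic to a classical heat kernel in region (i), has the same logarithmic asymptotics in region (ii), and departs from it in regions (iii) and (iv). We ask whether such a classical heat kernel still exists when the medium is completely arbitrary.

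We consider the operator
\begin{equation}\label{A}
Af(x)=\int_{\R^d}J(x,y)\big(f(y)-f(x)\big)\,dy
\end{equation}
with a measurable kernel such that, for some $\Lambda\ge1$,
\begin{gather}
0\le J(x,y)=J(y,x)\le\Lambda e^{-|x-y|/\Lambda},\qquad m(x):=\int J(x,y)\,dy\ge\Lambda^{-1},\label{J1}\\
\cE(u):=\frac12\iint J(x,y)\big(u(x)-u(y)\big)^2dx\,dy\ge\Lambda^{-1}\int\min(|\xi|^2,1)\,|\hat u(\xi)|^2d\xi .\label{J2}
\end{gather}
These conditions hold for $J(x,y)=\kappa(x,y)a(x-y)$, where $a$ is an even probability density with an exponential upper bound and $\kappa$ is any symmetric measurable function between two positive constants. They also cover random walks among uniformly elliptic conductances on $\Z^d$. The semigroup has the form
\[
e^{tA}f(x)=e^{-tm(x)}f(x)+\int v(x,y,t)f(y)\,dy ,
\]
and, following \cite{GKPZ}, we call $v$ the regularized heat kernel. In probabilistic terms, $A$ generates a jump process $X_t$, and $v$ is its transition density on the event that a jump has occurred.

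If the medium is periodic or stationary ergodic, then $A$ homogenizes to an operator $L_B$ with constant $B$, see \cite{PZ1,PZ2}. In the periodic case the error has the sharp order $t^{-1/2}$ in the operator norm \cite{PSSZ}. Biskup \cite{Bi} proved an invariance principle for deterministic conductances that have ergodic spatial averages. Without any averaging property there is no constant limit. The available results are then two-sided bounds, limit theorems for sequences of media with convergent coefficients \cite{SZ,BK}, and compactness theorems \cite{AABPT}. Compactness gives a local limit along a subsequence of scales. It gives neither a rate nor one operator that serves at all scales. For $d=3$, non-local forms are limits of local ones \cite{CS}, but the ellipticity of the latter degenerates. The proximity of the fundamental solutions of two given parabolic equations was studied in \cite{PE}. The replacement of a quasi-local effective operator by a local one is also of interest in numerical homogenization \cite{GP}.

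We show that \emph{for every kernel satisfying \eqref{J1}--\eqref{J2} there is a single uniformly elliptic field $B$ with}
\[
\|e^{tA}-e^{tL_B}\|_{L^2\to L^2}\le Ct^{-1/2}\qquad(d\ne3).
\]
This is the rate known for periodic media, and it cannot be improved. For $d=3$ we obtain this rate only when the contrast of the medium is small. For general three-dimensional media we obtain $t^{-\alpha}$ with some $\alpha>1/4$, and we do not know the optimal exponent. In every dimension $v/p_B\to1$ at a power rate in region (i), and $v$ and $p_B$ have the same logarithmic asymptotics in the whole region (ii). Moreover, $X_t$ can be coupled with the diffusion generated by $L_B$. The precise statements are Theorems \ref{T1}--\ref{T3}.

The field $B$ is built by an iteration over scales. At each step a non-local error of size $\eps$ is cancelled by the second order effect of a change of $B$ of size about $\sqrt\eps$, in the spirit of Nash's embedding theorem \cite{Na1}. First order effects, as used in \cite{CHS} for finitely many boundary measurements, are not sufficient here. The main point is that second order effects produce every error, uniformly in the medium (Lemma \ref{control}). For $d\ge3$ this has to be proved without unique continuation. We also adapt the determinant argument of Colding and Minicozzi \cite{CM}, a constrained random walk from discrepancy theory \cite{LM}, and Kesten's argument for ratios \cite{Ke}.

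We begin with lattice kernels, which show what rate one can hope for. Throughout, $\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm.

\section{Lattice kernels}

Let $Q_0$ be the unit cube centred at the origin, and let $Q_z=z+Q_0$ for $z\in\Z^d$. We write $1_z$ for the indicator of $Q_z$ and $u_z$ for the mean of $u$ over $Q_z$. Consider symmetric conductances $0\le\omega_{zz'}\le Ce^{-c|z-z'|}$ that are bounded below on nearest neighbours. Put $\omega_{zz}=1$ and $J=\omega_{zz'}$ on $Q_z\times Q_{z'}$. Then \eqref{J1} is clear, and \eqref{J2} follows from
\[
\cE(u)\ge c\sum_z\|(u-u_z)1_z\|^2+c\sum_{|z-z'|=1}(u_z-u_{z'})^2\ge c'\int_{|h|\le1}\|u(\cdot+h)-u\|^2dh .
\]
On functions that are constant in each cube, $A$ is the generator of the random walk with jump rates $\omega_{zz'}$. Its transition probabilities are $v(z,z',t)+e^{-tm(z)}\delta_{zz'}$.

\begin{proposition}[Simple random walk]\label{sharp}
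Let $J$ correspond to the simple random walk. For every $\lambda$ there is $c>0$ such that $\|e^{tA}-e^{tL_B}\|\ge ct^{-1/2}$ for all $B\in\cM(\lambda)$ and $t\ge1$.
\end{proposition}

\begin{proof}
Take $f$ constant in each cube, with $\|f\|=1$ and with lattice Fourier transform supported in $\{t^{-1/2}\le|\xi_1|\le|\xi|\le2t^{-1/2}\}$. Let $g=e^{tA}f$ and $w=e^{tL_B}f$. The function $g$ is constant in each cube, so $\|g(\cdot+he_1)-g\|\ge c\sqrt{h/t}$ for $0<h<1$. On the other hand, $\|w(\cdot+he_1)-w\|\le h\|\nabla w\|\le Ch/\sqrt t$. Hence $2\|g-w\|\ge(c\sqrt h-Ch)t^{-1/2}$, and we fix a small $h$.
\end{proof}

\section{General measurable kernels}

\subsection{Main results}

\begin{theorem}[Operator estimate]\label{T1}
Let $J$ satisfy \eqref{J1}--\eqref{J2}. There is a field $B\in\cM(\lambda)$ such that for all $t\ge1$
\begin{equation}\label{op}
\|e^{tA}-e^{tL_B}\|+\|(1-tA)^{-1}-(1-tL_B)^{-1}\|\le Ct^{-\alpha},
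\end{equation}
where $\alpha=1/2$ if $d\ne3$, and $\alpha>1/4$ if $d=3$. The constants $\lambda,C,\alpha$ depend only on $d$ and $\Lambda$.

Moreover, there is an absolute constant $\lambda_*>1$ with the following property. If $d=3$ and $\lambda_*^{-1}a(x-y)\le J(x,y)\le\lambda_*a(x-y)$ for some even function $a$, then one can take $\alpha=1/2$, with $\lambda$ and $C$ depending on $a$.
\end{theorem}

In the next two theorems $B$ is the field from Theorem \ref{T1}, and $d\ge1$ is arbitrary.

\begin{theorem}[Standard and moderate deviations]\label{T2}
There are positive constants $\beta,r_0,t_0,C$ such that:\\
1) for all $x,y$ and $t\ge1$,
\begin{equation}\label{sup}
|v(x,y,t)-p_B(x,y,t)|\le Ct^{-d/2-\beta};
\end{equation}
2) for $t\ge t_0$ and $|x-y|\le r_0t$,
\begin{equation}\label{log}
\Big|\ln\frac{v(x,y,t)}{p_B(x,y,t)}\Big|\le C\Big(1+\frac{|x-y|^2}{t}\Big)\Big(\frac1{\sqrt t}+\frac{|x-y|}{t}\Big)^{\beta}.
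\end{equation}
\end{theorem}

Thus $v/p_B\to1$ uniformly for $|x-y|=o(t^{(1+\beta)/(2+\beta)})$, a zone wider than region (i). By \eqref{aronson}, the ratio $\ln(t^{d/2}v)/\ln(t^{d/2}p_B)$ tends to $1$ in the whole region (ii).

\begin{theorem}[Almost sure invariance principle]\label{T3}
There is $\beta'>0$ such that the jump process $X_t$ and the diffusion $Y_t$ generated by $L_B$, started at the same point, can be coupled so that $|X_t-Y_t|=O(t^{1/2-\beta'})$ almost surely as $t\to\infty$.
\end{theorem}

\begin{remark}
The agreement cannot extend to all of region (iii). For the Gaussian convolution kernel and $|x-y|=rt$, the quantity $-t^{-1}\ln v$ has a limit of order $r\sqrt{\ln r}$ for large $r$, see \cite{GKPZ}. By \eqref{aronson}, every $p_B$ gives the order $r^2$.
\end{remark}

\begin{remark}
Every uniformly elliptic $B$ occurs. Indeed, $J=p_B(\cdot,\cdot,1)$ satisfies \eqref{J1}--\eqref{J2}. For this kernel $A=e^{L_B}-1$, and \eqref{op} follows from the spectral theorem. So the non-local and the local operators have exactly the same large time behaviours. The field $B$ in Theorem \ref{T1} is not unique, and the proof gives no formula for it.
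\end{remark}

\subsection{Properties of energies and harmonic functions}

We first collect the classical facts that we need. If $\psi$ has Lipschitz constant $\varkappa\le1/(2\Lambda)$, then
\[
\langle e^\psi u,Ae^{-\psi}u\rangle=-\cE(u)+\iint J(x,y)\big(\cosh(\psi(x)-\psi(y))-1\big)u(x)u(y)\,dx\,dy\le C\varkappa^2\|u\|^2 .
\]
This gives the estimate of Davies,
\begin{equation}\label{davies}
\|e^{\psi}e^{tA}e^{-\psi}\|\le e^{C\varkappa^2t}.
\end{equation}
The same estimate holds for $L_B$, with no restriction on $\varkappa$.

Fix $B\in\cM(\lambda)$. For a cube $Q$, let $kQ$ be the concentric cube $k$ times as large. Put $E_U(u)=\int_U\nabla u\cdot B\nabla u$. Let $\cH(U)$ be the space of $B$-harmonic functions in $H^1(U)$ modulo constants, with the norm $E_U^{1/2}$. A quadratic form and its symmetric bilinear form are denoted by the same symbol. By the De Giorgi--Nash theorem and the Caccioppoli inequality, there is $\gamma=\gamma(d,\lambda)\in(0,1)$ such that for all cubes $q\subset2Q$
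\begin{equation}\label{morrey}
E_q\le C\Big(\frac{\operatorname{side}q}{\operatorname{side}Q}\Big)^{\theta}E_{3Q}\quad\text{on }\cH(3Q),\qquad\theta=d-2+2\gamma .
\end{equation}
By the estimate of Meyers \cite{Me}, one can take $\gamma>1/2$ if $\lambda$ is close to $1$.

For a bounded symmetric matrix field $b$ put $E[b](u)=\int\nabla u\cdot b\nabla u$. If $b$ has compact support, put
\begin{equation}\label{S}
S[b](u)=\int\nabla w\cdot b\nabla u,\qquad\text{where }\ \dv(B\nabla w)=\dv(b\nabla u)\ \text{ in }\R^d,\quad\nabla w\in L^2 .
\end{equation}
Then $0\le S[b](u)\le\lambda\int|b|^2|\nabla u|^2$. The forms $E[b]$ and $-S[b]$ are the first and second order changes of the energy when $B$ is replaced by $B+b$.

We use the following properties of $H$-convergence \cite{MT,JKO}. The class $\cM(\lambda)$ is sequentially compact. The convergence is local, it follows from convergence in $L^1_{loc}$, and it is equivalent to the strong convergence of $(1-L_B)^{-1}$. Suppose that $B_\nu$ $H$-converges to $B$, that $u_\nu\rightharpoonup u$ in $H^1_{loc}(U)$, and that $\dv(B_\nu\nabla u_\nu)$ is bounded in $L^2_{loc}(U)$. Then:
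\begin{itemize}
\item[(H1)] $B_\nu\nabla u_\nu\rightharpoonup B\nabla u$, and $\nabla u_\nu\cdot B_\nu\nabla u_\nu\to\nabla u\cdot B\nabla u$ in the sense of measures in $U$.
\item[(H2)] $\nabla u_\nu-W_\nu\nabla u\to0$ in $L^1_{loc}(U)$. The corrector matrices $W_\nu$ do not depend on $u_\nu$, are bounded in $L^p_{loc}$ for some $p>2$ (by \cite{Me}), and satisfy $W_\nu^TB_\nu W_\nu\rightharpoonup B$.
\end{itemize}
If $h_\nu\rightharpoonup h$ are $B_\nu$-harmonic and $\phi\in C_c^\infty(U)$, then
\begin{equation}\label{Hcont}
E[\phi B_\nu](h_\nu)\to E[\phi B](h),\qquad S[\phi B_\nu](h_\nu)\to S[\phi B](h),
\end{equation}
where each $S$ is computed in its own medium. Indeed, the right-hand side of the equation in \eqref{S} is $f_\nu=\nabla\phi\cdot B_\nu\nabla h_\nu$, which converges weakly in $L^2$. So the solutions $w_\nu$, suitably normalized, converge to $w$ weakly in $H^1_{loc}$, and $S[\phi B_\nu](h_\nu)=-\int w_\nu f_\nu$ converges.

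\begin{lemma}\label{transfer}
Let $\cF_1,\cF_2$ be the forms of non-negative self-adjoint operators $F_1,F_2$ in $L^2$. Suppose that for $i\ne j$ and every $u$ in the domain of $\cF_i$ there is $u'$ with
\[
\cF_j(u')\le(1+\eta)\cF_i(u),\qquad\|u'-u\|^2\le g^2\cF_i(u).
\]
Then $\|(1+tF_1)^{-1}-(1+tF_2)^{-1}\|\le\eta+3g/\sqrt t$.
\end{lemma}

\begin{proof}
We may assume $g\le\sqrt t$. For $\|f\|=1$ we have
\[
1-\langle f,(1+tF_i)^{-1}f\rangle=\min_u\big(\|f-u\|^2+t\cF_i(u)\big)\le1 .
\]
If $u$ is the minimizer, then $u'$ is a competitor for $\cF_j$ whose value is larger by at most $\eta+2g/\sqrt t+g^2/t$.
\end{proof}

\begin{lemma}\label{finite}
For every $\tau>0$ there is $n=n(d,\lambda,\tau)$ such that the following holds for small $\eps$. If $Q\subset U$ are concentric cubes with side ratio at least $\eps^{-\tau/2}$, then the form $E_Q$ on $\cH(U)$ has at most $n$ eigenvalues greater than $\eps^2$.
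\end{lemma}

\begin{proof}
If $h\in\cH(3Q)$ has equal means on the $j^d$ congruent subcubes of $3Q$, the Poincar\'e and Caccioppoli inequalities give $E_Q(h)\le Cj^{-2}E_{3Q}(h)$. So the restriction $\cH(3Q)\to\cH(Q)$ has singular values $s_i\le Ci^{-1/d}$. The product $s_1\cdots s_n$ is submultiplicative under composition. Hence the restriction $\cH(3^pQ)\to\cH(Q)$ has $s_n\le(C'n^{-1/d})^p$. Take the largest $p$ with $3^p\le\eps^{-\tau/2}$, and take $n$ large.
\end{proof}

We use this lemma together with the following consequence of the Cauchy--Schwarz inequality. Let $V\subset\cH(U)$ be a subspace such that $E_Q\le C\eps^2E_U$ on $V^\perp$. Then, for any form $F$,
\begin{equation}\label{extend}
|F|\le E_Q\ \text{ and }\ F|_V=0\quad\Longrightarrow\quad|F|\le C'\eps E_U\ \text{ on }\cH(U).
\end{equation}

\subsection{Properties of the second variation}

Let $h_1,\dots,h_n$ be $B$-harmonic in a domain $U$, and let $M$ be a symmetric $n\times n$ matrix. For a form $F$ put $\langle M,F\rangle=\sum M_{ij}F(h_i,h_j)$. Define
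\[
\mathsf M(x,y)=\sum M_{ij}\nabla h_i(x)\otimes\nabla h_j(y),\qquad
\mu(O)^2=\iint_{O\times O}\big|B(x)^{1/2}\mathsf M(x,y)B(y)^{1/2}\big|^2dx\,dy .
\]
We have $\mu(O)^2=\tr(M\Gamma M\Gamma)$, where $\Gamma_{ij}=E_O(h_i,h_j)$. Thus $\mu(O)$ is the Hilbert--Schmidt norm of $M$ rewritten in an $E_O$-orthonormal basis, and
\begin{equation}\label{HS}
|\langle M,F\rangle|\le\sqrt n\,\mu(O)\qquad\text{whenever }|F|\le E_O .
\end{equation}
The negative index of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. We write $O_r(x)$ for the ball of radius $r$ centred at $x$.

\begin{lemma}\label{index}
Let $d\ge2$ and
\begin{equation}\label{rel}
\sum M_{ij}\nabla h_i\cdot B\nabla h_j=0\quad\text{a.e. in }U.
\end{equation}
Suppose that $x_0\in U$ is a Lebesgue point of $B$ and that $\mu(O_r(x_0))$ does not vanish to infinite order as $r\to0$. Then the form $\fq(\phi)=\langle M,S[\phi B]\rangle$ on $C_c^\infty(U)$ has infinite negative index.
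\end{lemma}

\begin{proof}
1. Let $B$ be constant. After a linear change of variables, $B=I$. The analytic function
\[
\Phi(x,y)=\sum M_{ij}\big(h_i(x)-h_i(y)\big)\big(h_j(x)-h_j(y)\big)
\]
is harmonic in $x$ by \eqref{rel}, and $\nabla_x\nabla_y\Phi=-2\mathsf M\not\equiv0$. Let $k\ge2$ be its lowest order of vanishing on the diagonal, attained at $(y_0,y_0)$. Then
\[
r^{-k}\Phi(y_0+rx,y_0+ry)\to P(x-y)\quad\text{in }C^2_{loc}\quad\text{as }r\to0,
\]
where $P\ne0$ is a homogeneous harmonic polynomial of degree $k$. By the symmetry of $\Phi$, $k$ is even. Let $G_0$ be the fundamental solution of $-\Delta$. We have
\[
\fq(\phi)=\iint\nabla\phi(x)\cdot\mathsf M(x,y)\nabla\phi(y)\,G_0(x-y)\,dx\,dy .
\]
Adding a constant to $G_0$ does not change this integral, since $\int\nabla\phi\cdot\nabla h_i=0$. Therefore, for $\phi\in C_c^\infty(\R^d)$,
\[
r^{2-d-k}\,\fq\Big(\phi\Big(\frac{\cdot-y_0}r\Big)\Big)\to\frac12\sum_{i,j}\iint\partial_i\phi(x)\,\partial_j\phi(y)\,(G_0\,\partial_i\partial_jP)(x-y)\,dx\,dy .
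\]
For a homogeneous harmonic polynomial $p$ of degree $l$ one has $p(\partial)|\xi|^{-2}=(-2)^l\,l!\,p(\xi)|\xi|^{-2-2l}$ away from the origin. Apply this to $p=\partial_i\partial_jP$, and take $\phi=\Delta^kg$ to remove the singularity at $\xi=0$. By Euler's identity, the limit equals
\[
c\int|\hat g(\xi)|^2|\xi|^{2k+2}P(\xi)\,d\xi,\qquad c\ne0 .
\]
The polynomial $P$ has zero mean on the sphere, so it takes both signs. Hence this form in $g\in C_c^\infty(\R^d)$ has infinite negative index, and so does $\fq$.

2. In the general case there are radii $r\to0$ with $0<\mu(O_{2r}(x_0))\le C\mu(O_r(x_0))$. Rescale $O_r(x_0)$ to $O_1$. Pass to an $E_{O_2}$-orthonormal basis of the span of the restrictions of the $h_i$, and normalize $M$ by $\mu(O_2)=1$. The coefficients converge to $B(x_0)$ in $L^1_{loc}(\R^d)$. Along a subsequence, the bases converge weakly and the matrices $M$ converge. By (H1), the limit satisfies \eqref{rel} and $\mu(O_1)\ge1/C$. By part 1, its form $\fq$ is negative definite on subspaces of any finite dimension. By \eqref{Hcont}, this persists on each such subspace for small $r$.
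\end{proof}

\begin{lemma}\label{control}
For all $n$ and $C_0$ there is an integer $\nu=\nu(d,\lambda,n,C_0)$ with the following property. Let $V\subset\cH(3^\nu Q_0)$ be a subspace such that
\[
\dim V\le n,\qquad E_{3^jQ_0}\le C_0^jE_{Q_0}\ \text{ on }V\quad(1\le j\le\nu).
\]
Let $N$ be a form on $V$ with $|N|\le E_{Q_0}$. Then there are symmetric matrix fields $c,b_1,\dots,b_{n^2+1}$, supported in $3^\nu Q_0$ and bounded by $\nu$, such that
\[
N=E[c]-\sum_iS[b_i]\quad\text{on }V.
\]
If $d\le2$, a single field $b$ suffices, and it can be chosen so that $E[b]=0$ on $V$.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample $(B_\nu,V_\nu,N_\nu)$ for every $\nu$. Passing to a subsequence, we may assume that $\dim V_\nu$ is a constant, again denoted by $n\ge1$, and that $B_\nu$ $H$-converges to $B$. We may also assume that $E_{Q_0}$-orthonormal bases $h_i^\nu$ of $V_\nu$ converge weakly in $H^1_{loc}(\R^d)$. The limits $h_i$ are $B$-harmonic in $\R^d$, and they are $E_{Q_0}$-orthonormal by (H1). The bases identify forms with elements of the Euclidean space $Y$ of symmetric $n\times n$ matrices.

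\medskip\noindent
\emph{The case $d\le2$.} For $\phi\in C_c^\infty(Q_0)$, let $\mathsf e(\phi),\mathsf s(\phi)\in Y$ be the matrices of $E[\phi B]$ and $S[\phi B]$. Define $\mathsf e_\nu,\mathsf s_\nu$ in the same way. Let $Y_0$ be the range of $\mathsf e$. If $d=1$, then $n=1$ and $Y_0=Y$.

If $d=2$, a $B$-harmonic function in a disc is the composition of a harmonic function and a quasiconformal self-map of the disc fixing the centre. Such maps are bi-H\"older, with constants depending only on $\lambda$ and the radius \cite{AIM}. By the three circles theorem, for $x_0\in Q_0$ and small $r$ we get $E_{O_r(x_0)}\ge r^CE_{Q_0}$ on the span of the $h_i$. Hence $\mu(O_r(x_0))\ge r^C|M|$. Every $M\perp Y_0$ satisfies \eqref{rel} in $Q_0$. So, by Lemma \ref{index}, $\langle M,\mathsf s\rangle$ has infinite negative index for every non-zero $M\perp Y_0$.

By the compactness of the unit sphere of $Y_0^\perp$, there is a finite dimensional space $X\subset C_c^\infty(Q_0)$ with $\mathsf e(X)=Y_0$ on which all these indices are at least $2\dim Y$. Along a subsequence, the spaces $X\cap\ker\mathsf e_\nu$ converge to a space $X'$ of codimension at most $\dim Y$ in $X$. On $X'$ the indices are at least $\dim Y$.

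We now use \cite[Section 20.2, Lemma 20.8]: if a quadratic map $F:\R^k\to\R^l$ is such that $y\cdot F$ has negative index at least $l$ for all $y\ne0$, then $F$ has a zero at which its differential is onto. Apply this to the projection of $\mathsf s|_{X'}$ onto $Y_0^\perp$. It follows that the map
\[
X'\times X\to Y,\qquad(\phi,\psi)\mapsto\mathsf e(\psi)-\mathsf s(\phi),
\]
has such a zero as well. By \eqref{Hcont} and the implicit function theorem, for large $\nu$ the values $\mathsf e_\nu(\psi)-\mathsf s_\nu(\phi)$, with $\phi\in X\cap\ker\mathsf e_\nu$ and $\psi\in X$ in a fixed bounded set, cover a fixed neighbourhood of zero. The scaling $(\phi,\psi)\to(s\phi,s^2\psi)$ then produces $N_\nu$, which is a contradiction.

\medskip\noindent
\emph{The case $d\ge3$.} Consider the convex hull of the forms $E[c]-S[b]$ on $V_\nu$, where $|b|,|c|\le1$ are supported in $3^\nu Q_0$. For large $\nu$ it does not contain the ball of radius $\nu^{-1/2}$ centred at zero, since otherwise Carath\'eodory's theorem would give a representation of $N_\nu$. So there is a unit matrix $M_\nu$ with
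\begin{equation}\label{sep}
|\langle M_\nu,E[c]\rangle|\le\nu^{-1/2},\qquad\fq_\nu(b):=\langle M_\nu,S[b]\rangle\ge-\nu^{-1/2}
\end{equation}
for all such $b$ and $c$. We may assume $M_\nu\to M$. We will show that $\mathsf M=0$, which contradicts $\mu(Q_0)=|M|=1$.

\emph{Step 1.} By \eqref{Hcont} and \eqref{sep}, relation \eqref{rel} holds in $\R^d$ and $\fq\ge0$. By Lemma \ref{index}, $\mu(O_r(x))$ vanishes to infinite order for a.e.\ $x$.

\emph{Step 2.} Fix a cube $Q$. For bounded sequences $\mathbf b=(b_\nu)$ of symmetric fields supported in $Q$, put $[\mathbf b]=\limsup|\fq_\nu(b_\nu)|^{1/2}$. This is a seminorm, because by \eqref{sep} every subsequential limit of the forms $(s,s')\mapsto\fq_\nu(sb_\nu+s'b'_\nu)$ is non-negative.

Partition $Q$ into cubes $q$ of side $r$. Let $\Omega_r$ be the union of those with $\mu(q)>r^{2d+2}$. By Step 1, $|\Omega_r|\to0$ as $r\to0$. By \eqref{HS} and (H1), $[\mathbf b1_q]^2\le C\mu(q)$ and $[\mathbf b1_{\Omega_r}]^2\le C\sum_iE_{\Omega_r}(h_i)$. Hence
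\[
[\mathbf b]\le Cr^{-d}r^{d+1}+C\Big(\sum_iE_{\Omega_r}(h_i)\Big)^{1/2}\to0 .
\]
Thus $\fq_\nu(b)\to0$ uniformly over all $|b|\le1$ supported in $Q$.

\emph{Step 3.} Let $\psi\in C_c^\infty(\R^d)$. Let $w_j^\nu$ solve \eqref{S} with $b=\psi B_\nu$ and $u=h_j^\nu$, and let $w_j$ be the limit. By Step 2 and polarization, $\sum M_{ij}\int\nabla w_j^\nu\cdot b\nabla h_i^\nu\to0$ uniformly over the same fields $b$. In other words, the symmetric part of $\sum M_{ij}\nabla h_i^\nu\otimes\nabla w_j^\nu$ tends to zero in $L^1_{loc}$.

Let $\pi_x$ be the Young measure of a subsequence of $B_\nu^{1/2}W_\nu$. Let $\Xi_x\subset\R^d$ be the set of all rows of the matrices in its support. By (H2), for a.e.\ $x$ we have $B(x)=\int Z^TZ\,d\pi_x(Z)$, so that
\begin{equation}\label{span}
B(x)\in\operatorname{span}\{\xi\otimes\xi:\ \xi\in\Xi_x\}.
\end{equation}
Also by (H2), we may replace $\nabla h_i^\nu,\nabla w_j^\nu$ by $W_\nu\nabla h_i,W_\nu\nabla w_j$, and the symmetric part above still tends to zero in measure. Conjugating by $B_\nu^{1/2}$ and taking diagonal entries, we obtain for a.e.\ $x$
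\begin{equation}\label{rows}
\sum M_{ij}\big(\xi\cdot\nabla h_i(x)\big)\big(\xi\cdot\nabla w_j(x)\big)=0\qquad\text{for all }\xi\in\Xi_x .
\end{equation}

\emph{Step 4.} Let $f$ be $B$-harmonic in $\R^d$, and let $g\in H^1_{loc}(\R^d\setminus\{z\})$ tend to zero at infinity. We claim that
\begin{equation}\label{orth}
\nabla f\cdot B\nabla g=0\ \text{ a.e.}\quad\Longrightarrow\quad g\,\nabla f=0\ \text{ a.e.}
\end{equation}
To see this, test the equation for $f$ with $\varphi(g)\chi_rf$. Here $\varphi(s)=\min(1,(|s|-s_0)_+)$ with $s_0>0$, and $\chi_r$ is a cut-off that vanishes in $O_r(z)$ and equals $1$ outside $O_{2r}(z)$. The term containing $\nabla g$ vanishes. Since $f$ is locally bounded and $\|\nabla\chi_r\|\to0$, we get $\int\varphi(g)\nabla f\cdot B\nabla f=0$. This proves \eqref{orth}.

Let $G(x,y)\asymp|x-y|^{2-d}$ be the Green function of $L_B$ \cite{LSW}. By the Caccioppoli inequality in each variable, $\nabla_x\nabla_yG$ is locally square integrable off the diagonal. For a.e.\ $x$, the function $\nabla_xG(x,\cdot)$ is $B$-harmonic off $x$. It also tends to zero at infinity for a.e.\ $x$: local boundedness in $y$ and the Caccioppoli inequality in $x$ give $\int_Q\sup_{|y|\ge R}|\nabla_xG|^2dx\le C_QR^{4-2d}$ for large $R$.

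Outside the support of $\psi$ we have $w_j(x)=\int\psi\,\nabla_yG(x,y)\cdot B\nabla h_j\,dy$. Let $\psi$ run through a countable dense family in each rational ball. Then \eqref{rows} shows that, for a.e.\ $x$ and all $\xi\in\Xi_x$, the functions
\[
f=\sum M_{ij}\big(\xi\cdot\nabla h_i(x)\big)h_j,\qquad g=\xi\cdot\nabla_xG(x,\cdot)
\]
satisfy the hypothesis of \eqref{orth}. Hence $\mathsf M(x,y)^T(\xi\otimes\xi)\nabla_xG(x,y)=0$ for a.e.\ $y$. By \eqref{span},
\[
\mathsf M(x,y)^TB(x)\nabla_xG(x,y)=0\quad\text{for a.e. }(x,y).
\]
Now fix $y$ and apply \eqref{orth} again, to $f=\sum M_{ij}\,\partial_kh_j(y)\,h_i$ and $g=G(\cdot,y)$. Since $G>0$, we conclude that $\mathsf M=0$.
\end{proof}

\subsection{Correction of an error in a cube}

In this subsection $\tau>0$ is fixed, $\eps$ is small, and $K=\lceil\eps^{-\tau}\rceil$. The constants depend on $d,\lambda,\tau$, but not on $\eps$ or $B$.

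\begin{lemma}\label{unit}
Let $q$ be a unit cube, and let $N$ be a form with $|N(u)|\le\int_{3q}|\nabla u|^2$. There are a field $c$ and at most $C$ fields $b_i$, all supported in $Kq$ and bounded by $C$, such that
\[
\Big|E[c]-\sum_iS[b_i]-N\Big|\le C\eps E_{Kq}\quad\text{on }\cH(Kq).
\]
If $d\le2$, a single field $b$ suffices, and $|E[b]|\le C\eps E_{Kq}$ on $\cH(Kq)$.
\end{lemma}

\begin{proof}
Put $q_j=3^jq$ and $p=\lfloor\frac14\log_3K\rfloor$. Let $V_0\subset\cH(Kq)$ be spanned by the eigenvectors of $E_{q_{2p}}$ with eigenvalues greater than $\eps^2$. By Lemma \ref{finite}, $\dim V_0\le n$. The forms $F_j=E_{q_j}+\eps^2E_{Kq}$ on $V_0$ increase with $j$, and $\eps^{2n}\le\det F_j\le2^n$.

Choose $C_1$, independent of $\eps$, with $C_1^p>(2\eps^{-2})^n$. Let $i$ maximize $C_1^{-j}\det F_j$ over $1\le j\le2p$. Then $i\le p$, and $\det F_{i+j}\le C_1^j\det F_i$ for $j\le p$. Since $F_{i+j}\ge F_i$, this implies $F_{i+j}\le C_1^jF_i$.

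Let $V$ be spanned by the eigenvectors of $E_{q_i}|_{V_0}$ with eigenvalues greater than $\eps^2$. On $V$ we have $E_{q_{i+j}}\le(2C_1)^jE_{q_i}$ for $j\le p$. Let $\nu$ be given by Lemma \ref{control} with $C_0=2C_1$. For small $\eps$ we have $\nu\le p$. That lemma, rescaled to $q_i$, gives fields for which the required relations hold exactly on $V$. All the forms involved are bounded by $CE_{q_{i+\nu}}$, and $E_{q_{i+\nu}}\le C\eps^2E_{Kq}$ on $V^\perp$. It remains to apply \eqref{extend}.
\end{proof}

For $d\ge3$ we must combine the fields $b_i$ into one field and remove its first order effect. This becomes possible when many unit cubes are treated together.

\begin{lemma}\label{round}
Let $F_1,\dots,F_l$ be symmetric $k\times k$ matrices of norm at most $w$, and let $X\subset\R^k$ be a subspace of codimension at most $l$. There is $\omega\in X$ with $|\omega|^2\le k$ and
\[
|\omega\cdot F_a\omega-\tr F_a|\le(2l+2)w\qquad(a=1,\dots,l).
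\]
\end{lemma}

\begin{proof}
Let $\zeta_i$ be independent and uniformly distributed on $\{-1,1\}^k$. Put $\omega_0=0$ and $\omega_{i+1}=\omega_i+p^{-1/2}\Pi_i\zeta_i$, where $\Pi_i$ is the orthogonal projection onto $X\cap\{\omega_i,F_1\omega_i,\dots,F_l\omega_i\}^\perp$. Then $\omega_p\in X$, $|\omega_p|^2\le k$, and
\[
\omega_p\cdot F_a\omega_p=\frac1p\sum_{i<p}\zeta_i\cdot\Pi_iF_a\Pi_i\zeta_i .
\]
The conditional mean of the $i$-th term is $\tr(F_a\Pi_i)$, which differs from $\tr F_a$ by at most $(2l+1)w$. The deviations from these means are bounded martingale differences. So their average tends to zero in probability as $p\to\infty$.
\end{proof}

\begin{proposition}\label{cube}
Let $\ell=1$ if $d\le2$, and let $\ell$ be an integer with $K\le\ell\le\eps^{-1/d}$ if $d\ge3$. Let $Q$ be a cube of side $\ell$, divided into unit cubes $q$, and let $U=KQ$. Let $N=\sum_qN_q$ with $|N_q(u)|\le\int_{3q}|\nabla u|^2$. Then there are fields $b,c$, supported in $U$ and bounded by $C\ell^d$, and a form $\cR$ on $H^1(3Q)$, such that on $\cH(U)$
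\begin{equation}\label{cubeq}
|E[b]|\le C\ell^d\eps E_U,\qquad|E[c]-S[b]-N+\cR|\le C\ell^{2d}\eps E_U .
\end{equation}
Here $\cR=0$ if $d\le2$, and $|\cR|\le CK^{2d}\ell^{-\theta}E_{3Q}$ if $d\ge3$.
\end{proposition}

\begin{proof}
For $d\le2$ this is Lemma \ref{unit}. For $d\ge3$, apply that lemma to each $N_q$. Let $c$ be the sum of the resulting fields $c$. Enumerate all the other fields as $b_1,\dots,b_k$, where $k\le C\ell^d$. The cubes $Kq$ lie in $2Q$ and have overlap at most $CK^d$. Therefore, on $\cH(3Q)$,
\begin{equation}\label{mean}
\Big|E[c]-\sum_jS[b_j]-N\Big|\le C\eps K^dE_{3Q}.
\end{equation}
For $\omega\in\R^k$ put $b(\omega)=\sum\omega_jb_j$. By \eqref{morrey}, on $\cH(3Q)$,
\[
S[b(\omega)]\le CK^d|\omega|^2\max_qE_{Kq}\le w|\omega|^2E_{3Q},\qquad w=CK^{2d}\ell^{-\theta}.
\]
Let $V\subset\cH(U)$ be spanned by the eigenvectors of $E_{3Q}$ with eigenvalues greater than $\eps^2$. By Lemma \ref{finite}, $\dim V\le n$. Let $h_i$ be an $E_{3Q}$-orthonormal basis of $V$. The quadratic forms $\omega\mapsto S[b(\omega)](h_i,h_{i'})$ have norms at most $w$ and traces $\sum_jS[b_j](h_i,h_{i'})$. Lemma \ref{round} gives a field $b=b(\omega)$, bounded by $C\ell^d$, such that on $V$
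\[
E[b]=0,\qquad\Big|S[b]-\sum_jS[b_j]\Big|\le CwE_{3Q}.
\]
Define $\cR=N-E[c]+S[b]$ on $V$. By \eqref{mean} and $\eps\le\ell^{-\theta}$, we have $|\cR|\le CwE_{3Q}$. Extend $\cR$ to $H^1(3Q)$ by the $E_{3Q}$-orthogonal projection onto $V$. Now \eqref{cubeq} follows from \eqref{extend}.
\end{proof}

\subsection{The operator estimate: Proof of Theorem \ref{T1}}

An operator $\mathbf N$ on $L^2(\R^d;\R^d)$ has \emph{range} $R$ if $1_O\mathbf N1_{O'}=0$ whenever $\operatorname{dist}(O,O')>R$. A \emph{form of type} $(\eps,R)$ is a form $N(u)=\langle\nabla u,\mathbf N\nabla u\rangle$, where $\|\mathbf N\|\le\eps$ and $\mathbf N$ has range $R$. Any form with $|N(u)|\le\eps\int_U|\nabla u|^2$ is given by an operator $\mathbf N=1_U\mathbf N1_U$ of norm at most $\eps$. A \emph{substitution of type} $(\eta,R)$ is an isomorphism $T$ of $H^1(\R^d)$ such that
\[
\nabla Tu=(I+\mathbf S)\nabla u,\qquad\|Tu-u\|\le\eta R\|\nabla u\|,
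\]
where $\|\mathbf S\|\le\eta$ and $\mathbf S$ has range $R$. A dilation of space changes only the parameter $R$ in these types.

We first represent $A$ as a small perturbation of a local operator. Let $A^R$ and $\cE^R$ correspond to the rescaled kernel $R^{d+2}J(Rx,Ry)$, $R\ge1$. Then
\begin{equation}\label{symbol}
\cE^R(u)\asymp\int\min(|\xi|^2,R^2)|\hat u|^2d\xi .
\end{equation}
By \eqref{davies}, each of the resolvents $P=(1-A^R)^{-1}$ and $P=(1-L_B)^{-1}$ satisfies, uniformly in $R$,
\begin{equation}\label{offdiag}
\|1_zP1_{z'}\|\le Ce^{-c|z-z'|}.
\end{equation}

\begin{lemma}\label{start}
There is $\lambda_0=\lambda_0(d,\Lambda)>1$ such that for every $\epsilon>0$ one can find $R=R(d,\Lambda,\epsilon)$ and $B_0\in\cM(\lambda_0)$ with $\|(1-L_{B_0})^{-1}-(1-A^R)^{-1}\|\le\epsilon$.
\end{lemma}

\begin{proof}
1. Consider any admissible kernels $J_\nu$ and scales $R_\nu\to\infty$, and let $\widetilde P_\nu$ be the rescaled resolvents. By \eqref{symbol} and \eqref{offdiag}, the sequence $\widetilde P_\nu f$ is precompact in $L^2$ for each $f$ of compact support. So a subsequence converges strongly. By \eqref{symbol}, the limit is the resolvent of a form $\cF\asymp\|\nabla u\|^2$ with domain $H^1$. The semigroups converge as well. By \eqref{davies}, the limit semigroup $P_t$ is Markovian and conservative, and $\|1_OP_t1_{O'}\|\le\exp(-c\operatorname{dist}(O,O')^2/t)$. Hence $\cF$ is a strongly local Dirichlet form. By the Beurling--Deny formula \cite[Theorem 3.2.3]{FOT},
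\[
\cF(u)=\sum\int\partial_iu\,\partial_ju\,d\sigma_{ij},\qquad u\in C_c^\infty,
\]
for some Radon measures $\sigma_{ij}$. Testing with $\phi\cos(\xi\cdot x)$ and $\phi\sin(\xi\cdot x)$ as $|\xi|\to\infty$, we find $d\sigma=B\,dx$ with $B\in\cM(\lambda_0)$.

2. Fix a metric for the strong convergence of contractions. Given $J$, $R$ and $z\in\Z^d$, choose $B^z\in\cM(\lambda_0)$ whose resolvent is closest to that of $A^R$ with the origin moved to $z$. By part 1, this distance tends to zero as $R\to\infty$, uniformly in $J$ and $z$. Put $B_0=B^z(\cdot-z)$ in $Q_z$, and $D=(1-L_{B_0})^{-1}-(1-A^R)^{-1}$.

Suppose that $\|D_\nu\|>\epsilon$ for some $J_\nu$ and $R_\nu\to\infty$. By \eqref{offdiag} and the Schur test, after integer translations we have $\|1_0D_\nu f_\nu\|\ge c(\epsilon)$ for some unit vectors $f_\nu$. Along a subsequence, $\widetilde P_\nu\to(1-L_B)^{-1}$ strongly. Then $B^z_\nu(\cdot-z)$ $H$-converges to $B$ for each $z$, and by locality so do the glued fields. Thus $D_\nu\to0$ strongly, and $D_\nu f_\nu\rightharpoonup0$ by self-adjointness. But $1_0D_\nu f_\nu$ is precompact by \eqref{symbol}. This is a contradiction.
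\end{proof}

From now on $\lambda=\lambda_0^3$, and $\theta$ is the corresponding exponent in \eqref{morrey}. We have $\theta>2$ for $d\ge4$ and $\theta>1$ for $d=3$.

In the setting of the last assertion of Theorem \ref{T1}, make a linear change of variables so that $\frac12\int z\otimes z\,a(z)\,dz=I$. The limits in the above proof then lie in $\cM(\lambda_*)$, so we can take $\lambda_0=\lambda_*$. We choose $\lambda_*$ so close to $1$ that $\theta>2$.

Fix an exponent $\vartheta$ as follows. If $d\le2$, let $\vartheta=3$. If $d\ge3$, let $1<\vartheta<\theta$, with $\vartheta>2$ whenever $\theta>2$. Let $0<\delta<1/(20d)$.

\begin{proposition}[One step]\label{step}
Let $\eps$ be small, $\rho=\eps^{-\delta}$ and $\eta=\rho^d\sqrt\eps$. For every $B\in\cM(\lambda_0^2)$ and every form $N$ of type $(\eps,1)$ there are a symmetric field $B'$ with $|B'-B|\le\eta$, a substitution $T$ of type $(\eta,\rho/10)$, and a form $N'$ of type $(\frac12\eps\rho^{-\vartheta},\rho)$ such that
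\begin{equation}\label{conj}
E[B](Tu)+N(Tu)=E[B'](u)+N'(u),\qquad u\in H^1(\R^d).
\end{equation}
\end{proposition}

\begin{proof}
Let $K=\lceil\eps^{-\tau}\rceil$. Put $\ell=1$ if $d\le2$, and $\ell=\lfloor\rho K^{-d-2}\rfloor$ if $d\ge3$. Fix $\tau$ so small that $K^{d+3}\le\rho$ and, for $d\ge3$, $K^{2d}\ell^{-\theta}=o(\rho^{-\vartheta})$ as $\eps\to0$. Partition $\R^d$ into cubes $Q$ of side $\ell$, and put $N_Q(u)=\langle1_Q\nabla u,\mathbf N\nabla u\rangle$.

1. We first treat one cube $Q$, with $U=KQ$. Proposition \ref{cube}, applied to $\eps^{-1}N_Q$, gives $b$, $c$ and $\cR_Q$. On $H^1(U)$ consider the forms
\[
F=E_U+N_Q-\eps\cR_Q,\qquad F'=E_U+E[\sqrt\eps\,b+\eps c].
\]
Both are equal to $(1+O(\ell^d\sqrt\eps))E_U$. For $u\in H^1(U)$, let $h,\tilde h,h'$ be the minimizers of $E_U,F,F'$ in $u+H^1_0(U)$. Expanding around $h$, we get
\begin{align*}
F(\tilde h)&=\big(E_U+N_Q-\eps\cR_Q\big)(h)+O(\eps^2)E_U(h),\\
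F'(h')&=\big(E_U+\sqrt\eps\,E[b]+\eps E[c]-\eps S_U[b]\big)(h)+O(\ell^{3d}\eps^{3/2})E_U(h).
\end{align*}
Here $S_U$ is defined as in \eqref{S}, but with the solution $w_U\in H_0^1(U)$. Since $w-w_U\in\cH(U)$, the first estimate in \eqref{cubeq} gives
\[
S[b](h)-S_U[b](h)=E[b](h,w-w_U)=O(\ell^{2d}\eps)E_U(h).
\]
Using both estimates in \eqref{cubeq}, we obtain
\begin{equation}\label{defect}
|F(\tilde h)-F'(h')|\le C\ell^{3d}\eps^{3/2}E_U(u).
\end{equation}
Let $\Theta$ be the square root of the operator of $F'$ in the Hilbert space $(H^1_0(U),F)$. Then $F(\Theta f)=F'(f)$ for $f\in H_0^1(U)$. Define $T_Qu=\tilde h+\Theta(u-h')$. This map is a bijection of each class $u+H_0^1(U)$, and
\[
F(T_Qu)-F'(u)=F(\tilde h)-F'(h'),\qquad E_U(T_Qu-u)\le C\ell^{2d}\eps E_U(u).
\]

2. Divide the cubes $Q$ into $k=K^d$ classes so that the cubes $KQ$ in each class are disjoint. Starting from $B^1=B$, treat the classes in turn. Apply part 1, with the current medium $B^j$, to all cubes of class $j$. Let $B^{j+1}$ be $B^j$ plus the sum of the fields $\sqrt\eps\,b+\eps c$. The total change is at most $Ck\ell^d\sqrt\eps\le\eta$, so all these media lie in $\cM(\lambda)$. Let $N_j$ be the sum of $N_Q-\eps\cR_Q$ over class $j$.

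By the Poincar\'e inequality, the maps $T_Q$ of class $j$ define a substitution $T_j$ of type $(C\ell^d\sqrt\eps,CK\ell)$. By \eqref{defect},
\[
E[B^j](T_ju)+N_j(T_ju)=E[B^{j+1}](u)+\Delta_j(u),
\]
where $\Delta_j$ is of type $(C\ell^{3d}\eps^{3/2},CK\ell)$. Put $u_{k+1}=u$, $u_j=T_ju_{j+1}$, $Tu=u_1$ and $B'=B^{k+1}$. Summing over $j$, we obtain \eqref{conj} with
\[
N'(u)=\eps\sum_Q\cR_Q(u_1)+\sum_j\Delta_j(u_{j+1})+\sum_j\big(N_j(u_1)-N_j(u_j)\big).
\]
The cubes $3Q$ have bounded overlap, so the first sum has norm $o(\eps\rho^{-\vartheta})$. Each $N_j$ has norm at most $C\eps$. So the other two sums have norm at most
\[
C(k\ell^{3d}+k^2\ell^d)\eps^{3/2}\le C\rho^{3d}\eps^{3/2}=o(\eps\rho^{-\vartheta}).
\]
All the ranges are at most $CkK\ell=o(\rho)$. The bounds for $T$ follow by adding those for the $T_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
1. \emph{Reduction to a perturbation.} Take $R$ and $B_0$ from Lemma \ref{start}, with $\epsilon$ to be fixed below. By scaling, it suffices to prove the theorem for $A^R$ and large $t$. Put
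\[
P=(1-L_{B_0})^{-1},\quad\widetilde P=(1-A^R)^{-1},\quad D=P-\widetilde P,\quad D'=D(1+D)^{-1},
\]
and consider $\Psi(u,f)=E[B_0](u)+\|u-f\|^2+\langle f,Df\rangle$. Then
\begin{align*}
\min_f\Psi&=E[B_0](u)+\langle u,D'u\rangle=:\cF(u),\\
\min_u\Psi&=\langle f,(1-\widetilde P)f\rangle=\min_w\big(\cE^R(w)+\|w-f\|^2\big).
\end{align*}
By \eqref{symbol} and the operator monotonicity of $s/(1+s)$, both $1-P$ and $1-\widetilde P$ are comparable to the Fourier multiplier $\min(|\xi|^2,1)$. Hence $D\ge-(1-c)(1-P)$, and so
\[
\Psi(u,f)\ge c\big(E[B_0](u)+\|u-f\|^2\big).
\]
Apply Lemma \ref{transfer} twice, with $\eta=0$ and with the form of $1-\widetilde P$ in the middle. It shows that $(1-tA^R)^{-1}$ differs from the corresponding resolvent of $\cF$ by at most $Ct^{-1/2}$.

By \eqref{offdiag}, $\|1_zD1_{z'}\|\le C\sqrt\epsilon\,e^{-c|z-z'|}$. For small $\epsilon$, the Neumann series gives the same bound for $D'$, with a smaller $c$. Moreover, $D'1=0$. With $f_z=(u-u_z)1_z$ we can therefore write
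\[
\langle u,D'u\rangle=\sum_{z,z'}\Big[\langle f_z,D'f_{z'}\rangle+2(u_{z'}-u_z)\langle f_z,D'1_{z'}\rangle-\tfrac12(u_z-u_{z'})^2\langle1_z,D'1_{z'}\rangle\Big].
\]
By the Poincar\'e inequality, each term is bounded by $C\sqrt\epsilon\,e^{-c|z-z'|}\int|\nabla u|^2$, where the integral is over the cube with centre $z$ and side $3(1+|z-z'|)$. Let $N^{[r]}$ be the sum of the terms whose cubes have diameter at most $r$. Then $N^{[r]}$ is of type $(C\sqrt\epsilon,r)$, and $N^{[r']}-N^{[r]}$ is of type $(Ce^{-cr},r')$ for $r<r'\le\infty$. These constants do not depend on $\epsilon$.

2. \emph{Iteration.} Fix a small $\eps_0$, and set
\[
\eps_{k+1}=\eps_k^{1+\delta\vartheta},\qquad R_k=\eps_k^{-1/\vartheta},\qquad\eta_k=\eps_k^{1/2-d\delta},
\]
so that $R_{k+1}=\eps_k^{-\delta}R_k$. Choose $\epsilon$ so that $N_0=N^{[R_0/3]}$ is of type $(\eps_0,R_0)$. We construct fields $B_k$, isomorphisms $T^{(k)}$ and forms $N_k$ of type $(\eps_k,R_k)$ such that
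\begin{equation}\label{iter}
\big(E[B_0]+N^{[R_k/3]}\big)(T^{(k)}u)=E[B_k](u)+N_k(u).
\end{equation}
Start with $T^{(0)}=I$. Proposition \ref{step}, rescaled by $R_k$, gives a field $B_{k+1}$, a substitution $T$ of type $(\eta_k,R_{k+1}/10)$ and a form $N'$ of type $(\eps_{k+1}/2,R_{k+1})$. Put $T^{(k+1)}=T^{(k)}T$. It acts on gradients by an operator of norm at most $2$ and range $R_{k+1}/5$. Hence
\[
N_{k+1}=N'+\big(N^{[R_{k+1}/3]}-N^{[R_k/3]}\big)\circ T^{(k+1)}
\]
has range $R_{k+1}$ and norm at most $\eps_{k+1}/2+Ce^{-cR_k}\le\eps_{k+1}$. For small $\eps_0$, all the $B_k$ stay in $\cM(\lambda_0^2)$. They converge to a field $B$ with $|B-B_k|\le2\eta_k$.

3. \emph{The rate.} By \eqref{iter},
\[
\cF(T^{(k)}u)=(1+O(\eta_k))E[B](u),\qquad\|T^{(k)}u-u\|\le Cg_k\|\nabla u\|,\qquad g_k=\sum_{j<k}\eta_jR_{j+1}.
\]
Lemma \ref{transfer} and part 1 give, for every $k$,
\[
\|(1-tA^R)^{-1}-(1-tL_B)^{-1}\|\le C\big(\eta_k+(1+g_k)t^{-1/2}\big).
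\]
Note that $\eta_jR_{j+1}=\eps_j^{1/2-1/\vartheta-(d+1)\delta}$. If $\vartheta>2$ and $\delta$ is small, then $g_k$ is bounded. Letting $k\to\infty$, we obtain the rate $t^{-1/2}$.

In the remaining case $d=3$ and $1<\vartheta<2$, so that $1+g_k\le C\eta_{k-1}R_k$. Choose $k$ with $R_k\le\sqrt t<R_{k+1}$. The bound becomes
\[
C\eta_{k-1}=CR_{k+1}^{-2\alpha}\le Ct^{-\alpha},\qquad2\alpha=\frac{\vartheta(1/2-3\delta)}{(1+\delta\vartheta)^2},
\]
and $\alpha>1/4$ for small $\delta$.

Finally, $e^{-s}=\varphi(1/(1+s))$ for $s\ge0$, with some $\varphi\in C_c^\infty(\R)$. For bounded self-adjoint operators, $\|\varphi(P_1)-\varphi(P_2)\|\le C\|P_1-P_2\|$, as is seen by writing $\varphi$ as a Fourier integral. This gives the estimate for the semigroups.
\end{proof}

\subsection{Standard and moderate deviations: Proof of Theorem \ref{T2}}

Let $f_x=J(x,\cdot)/m(x)$. Conditioning on the first and the last jump gives
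\begin{equation}\label{duhamel}
v(x,y,t)=O(te^{-t/\Lambda})J(x,y)+\iint\limits_{r,r'\ge0,\ r+r'\le t}m(x)m(y)e^{-rm(x)-r'm(y)}\langle f_x,e^{(t-r-r')A}f_y\rangle\,dr\,dr' .
\end{equation}
By \eqref{davies}, for $\varkappa\le1/(2\Lambda)$,
\begin{equation}\label{crude}
\|e^{\varkappa|\cdot-x|}e^{tA}f_x\|\le Ce^{C\varkappa^2t},\qquad v(x,y,t)\le Ce^{C\varkappa^2t-\varkappa|x-y|}.
\end{equation}
The function $e^{tA}f_x$ is a probability density, so its Fourier transform is bounded. By \eqref{J2}, the quantity $g(t)=\|e^{tA}f_x\|^2$ satisfies $g'\le-c\varrho^2(g-C\varrho^d)$ for every $\varrho\le1$. The choice $\varrho^2=d/(d+ct)$ gives $g(t)\le C(1+t)^{-d/2}$.

We prove \eqref{sup}, assuming as we may that $t$ is large. Let $\kappa=\alpha/(2d)$, $s=t^{1-2\kappa}$ and $g_x=e^{sA}f_x$. The part of \eqref{duhamel} with $r+r'>s$ is $O(e^{-cs})$. For $t-s\le t'\le t$, Theorem \ref{T1} gives
\[
\langle f_x,e^{t'A}f_y\rangle=\iint g_x(x')\,p_B(x',y',t'-2s)\,g_y(y')\,dx'dy'+O(t^{-\alpha}s^{-d/2}).
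\]
The error is $O(t^{-d/2-\alpha/2})$. By \eqref{crude} with $\varkappa=s^{-1/2}$, the mass of $g_x$ outside the ball of radius $t^{(1-\kappa)/2}$ around $x$ is smaller than any power of $t$. By the H\"older estimate of Nash \cite{Na2}, the integral is therefore $p_B(x,y,t)+O(t^{-d/2-\beta})$ for some $\beta\in(0,\alpha/2]$. This proves \eqref{sup}.

To prove \eqref{log}, we cut the time into $n$ equal steps. Let $s$ now denote the length of a step, and define
\[
k(x,y)=s^{d/2}v(\sqrt s\,x,\sqrt s\,y,s),\qquad k_0(x,y)=s^{d/2}p_B(\sqrt s\,x,\sqrt s\,y,s).
\]
Powers of these kernels are understood as compositions. We have $|k-k_0|\le Cs^{-\beta}$. By \eqref{crude} and \eqref{aronson}, also $k+k_0\le C(\sigma')s^{d/2}e^{-\sigma'|x-y|}$ for any fixed $\sigma'$ and large $s$. A weighted geometric mean of these bounds gives, for any fixed $\sigma$ and large $s$,
\begin{equation}\label{close}
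|k-k_0|\le\zeta e^{-\sigma|x-y|},\qquad\zeta=C(\sigma)s^{-\beta/2}.
\end{equation}
Let $\bar k$ be either of the two kernels. For large $s$ it is bounded, and it is bounded below for $|x-y|\le4$. Integrating over a chain of unit balls, we get
\begin{equation}\label{chain}
\bar k^n(x,y)\ge c_1^n\qquad\text{for }|x-y|\le2n .
\end{equation}

\begin{lemma}\label{ratio}
There is $C_2$ such that $\bar k^{n+1}(x,y)\le C_2\bar k^n(x,y)$ for all large $s$, all $n\ge8$ and $|x-y|\le2n$.
\end{lemma}

\begin{proof}
Write $\bar k^{n+1}(x,y)$ as an integral over paths $x=x_0,\dots,x_{n+1}=y$. Call an index $1\le i\le n$ short if $|x_{i+1}-x_{i-1}|\le2\varrho$. A path with fewer than $n/2$ short indices has at least $n/8$ steps longer than $\varrho$ among its first $n$ steps. By \eqref{close} with $\sigma=1$, such paths contribute at most $C2^n(Ce^{-\varrho/2})^{n/8}$. Fix $\varrho$ so that this is at most $c_1^n$.

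For $|x'-y'|\le2\varrho$ and large $s$ we have $\bar k^2(x',y')\le C\le C'\bar k(x',y')$. So the paths for which a given index is short contribute at most $C'\bar k^n(x,y)$. Summing over $i$, we see that the paths with at least $n/2$ short indices contribute at most $2C'\bar k^n(x,y)$. By \eqref{chain}, we can take $C_2=2C'+1$.
\end{proof}

Fix $\sigma$ with $C_2e^{-\sigma}/c_1\le1/2$. By \eqref{close} and \eqref{chain},
\[
k\le k_0+\zeta\sum_{j\ge1}e^{-\sigma(j-1)}c_1^{-j}k_0^j,
\]
and the same holds with $k$ and $k_0$ interchanged. Raise these inequalities to the power $n$, and apply Lemma \ref{ratio} to each term. This gives
\begin{equation}\label{powers}
e^{-C\zeta n}k_0^n(x,y)\le k^n(x,y)\le e^{C\zeta n}k_0^n(x,y)\qquad(n\ge8,\ |x-y|\le2n).
\end{equation}
It remains to take account of the singular part of $e^{sA}$. The rescaled kernel $v(\cdot,\cdot,ns)$ lies between
\[
k^n\qquad\text{and}\qquad\sum_{j<n}\binom nj e^{-sj/\Lambda}k^{n-j}.
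\]
Let $n\ge16$ and $|x-y|\le n$. The parabolic Harnack inequality \cite{Mo} gives $k_0^{n-j}\le C^jk_0^n$. So, by \eqref{powers}, the terms with $j\le n/2$ add up to at most $e^{C\zeta n}k_0^n$. The other terms add up to at most $C2^ne^{-sn/(2\Lambda)}\le\zeta c_1^n\le\zeta k_0^n$. In the original variables, we have shown that
\[
\Big|\ln\frac{v(x,y,ns)}{p_B(x,y,ns)}\Big|\le Cns^{-\beta/2}\qquad\text{for }|x-y|\le n\sqrt s .
\]
Take $n=16+\lceil|x-y|^2/t\rceil$ and $s=t/n$. Then $|x-y|\le n\sqrt s$ and $s^{-1/2}\le C(t^{-1/2}+|x-y|/t)$. In particular, $s$ is large if $t_0$ is large and $r_0$ is small. This proves \eqref{log}. \qed

\subsection{The coupling: Proof of Theorem \ref{T3}}

By \eqref{close}, the transition probabilities of $X$ and $Y$ over time $s$ differ by at most $Cs^{-\beta/2}$ in total variation, uniformly in the starting point. Let $t_j=j^p$ with $(p-1)\beta>2$, and let $s_j=t_{j+1}-t_j$. The laws of the sequences $(X_{t_j})_{j\ge i}$ and $(Y_{t_j})_{j\ge i}$ differ in total variation by at most
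\[
Ct_i^{-\beta/2}+C\sum_{j\ge i}s_j^{-\beta/2},
\]
which tends to zero as $i\to\infty$. By the maximal coupling theorem of Goldstein \cite{Go}, this convergence yields a coupling in which $X_{t_j}=Y_{t_j}$ for all large $j$, almost surely. Extend it to the whole paths by their conditional laws.

By \eqref{crude}, \eqref{aronson} and the strong Markov property, the probability that either process moves farther than $\sqrt s\ln^2s$ during a given time interval of length $s$ is smaller than any power of $s$. We have $s_j\le Ct_j^{1-1/p}$. The Borel--Cantelli lemma now gives the assertion for every $\beta'<1/(2p)$. \qed

\end{document}
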